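\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\title{A global chart and the optimal regularity for the manifold of asymptotically flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\onabla}{\mathring\nabla}
\newcommand{\og}{\mathring g}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\overline{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
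\newcommand{\cW}{\mathcal{W}}
\newcommand{\xiref}{\xi_{\mathrm{ref}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\maketitle

\begin{abstract}
In [arXiv:1512.02331], McCormick carried Bartnik's Hilbert manifold of $H^2\times H^1$ solutions of the Einstein constraints over to asymptotically flat 3-manifolds with an interior boundary on which the metric is prescribed. We show that, for any dimension $n\geq3$ and any topology, one real-analytic change of variables on the whole phase space makes the constraints linear and leaves the boundary data untouched. The extensions of given Bartnik data therefore form an analytic manifold covered by a single chart. This holds for $H^2\times H^1$ data, for Lipschitz metrics, at the scaling-critical Sobolev exponent, and for continuous metrics with $|\partial g|^2+|\pi|^2$ integrable and in the Kato class. Conversely, no larger phase space of this type has a $C^2$ constraint manifold. In each of these spaces, the critical points of the mass are exactly the stationary extensions. We also prove McCormick's conjecture on extensions whose full Cauchy data are fixed on the boundary.
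\end{abstract}

\section{Introduction}
Bartnik \cite{qlm} defined the mass of a bounded region of an initial data set by minimising the ADM mass over its admissible asymptotically flat extensions, and conjectured that minimisers are stationary. An extension $(M,g,K)$ sees the region only through the \emph{Bartnik data} of $\Sigma=\partial M$. These are the induced metric, the mean curvature $H$, the tangential trace $\tr_\Sigma K$, and the normal--tangential part $\omega$ of $K$. To study this problem by the calculus of variations, one wants the solutions of the constraint equations with given Bartnik data to form a manifold. Since gluing produces corners, and minimising sequences come with little control, the topology should be as weak as possible.

On 3-manifolds without boundary, Bartnik \cite{phasespace} constructed a Hilbert manifold of solutions with local regularity $H^2\times H^1$ and identified the critical points of the mass. Related structures were given by Chru\'sciel and Delay \cite{CD} in H\"older spaces, and by Delay \cite{Delay} in $H^k\times H^{k-1}$, for integers $k>n/2$, on closed manifolds. McCormick \cite{Mc} adapted Bartnik's argument to an interior boundary on which $g$ is fixed, and left open how to fix $H$ as well. In \cite{note} he conjectured that a manifold structure survives when $g$, $\partial g$ and $K$ are all fixed on $\Sigma$, while expecting surjectivity onto the natural target space to fail. Bartnik data were later treated by Anderson and Jauregui \cite{AJ} in time symmetry, and by An \cite{An} in general. These two papers use elliptic boundary value problems in dimension three, with metrics of class at least $C^{2,\alpha}$, and are the results closest to ours. For the dominant energy condition and for the second variation, neither of which is considered here, see Huang and Lee \cite{HL} and An and Huang \cite{AH}. Rough solutions of the constraints, with $g\in H^s$ and $s>3/2$, were constructed by Maxwell \cite{Maxwell}.

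The manifold structures above are built from local charts, at regularity above scaling. We remove both restrictions. Theorem \ref{thmchart} gives a single analytic chart, containing arbitrarily large data, in which the constraints and the boundary conditions are affine. It applies when $g$ is continuous and $|\partial g|^2+|K|^2$ is integrable and in the Kato class, and in several smaller spaces including that of \cite{Mc}. Theorem \ref{thmsharp} shows that this regularity is optimal: among function spaces defined by a size condition stable under similarities, the Kato condition is forced by the existence of a $C^2$ constraint manifold. In dimension three it also shows that, for $1\leq s\leq2$, the vacuum solutions form a $C^2$ submanifold of $(C^0\cap H^s)\times H^{s-1}$ if and only if $s\geq3/2$. Theorem \ref{thmcrit} characterises the critical points of the mass, with either Dirichlet or Bartnik data, down to the optimal regularity.

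Several ingredients are borrowed. The variable in which the constraints are semilinear is that of the Landau--Lifshitz superpotential \cite[\S96]{LL}. The fundamental solutions supported in cones are due to Mao and Tao \cite{MT}; see \cite{IMOT} for a general theory. Solutions near flat space have been constructed from linearised ones in \cite{MT,Nutzi}, and the formula for our chart has the form of a Kuranishi map \cite{Kuranishi}. What makes the chart global is that all the cones can be directed up the level sets of one Morse function. The constraints then become a Volterra equation, for which uniqueness needs no smallness.

Section \ref{Slinear} constructs a right inverse of Volterra type for the linear part of the constraints. Section \ref{Sphase} uses it to build the chart, and then proves optimality. Section \ref{Scrit} treats the critical points and ends with the two questions from \cite{Mc,note}.

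\section{The linear constraint operator on an asymptotically flat manifold with interior boundary}\label{Slinear}
Let $M$ be a smooth connected manifold of dimension $n\geq3$, containing its compact and possibly empty boundary $\Sigma$. Outside a compact set, $M$ consists of finitely many ends, at least one, each identified with the exterior of a ball in $\R^n$. Fix a smooth metric $\og$ that is Euclidean on the ends. Norms, integrals, the distance $d$ and the connection $\onabla$ refer to $\og$. Balls of radius $\rho$ have volume at most $C\rho^n$.

Elements of $C_c^\infty(M)$ need not vanish on $\Sigma$, and $C_0$ denotes the continuous fields that tend to zero at infinity. We write $L^\infty_c$ for the bounded fields of compact support and $L^{q,\ell}$ for the Lorentz spaces. The space $\dot H^1$ is the completion of $C_c^\infty(M)$ under $\|\onabla\eta\|_2$. It embeds in $L^{2n/(n-2)}$, and by truncation it contains every $\eta\in C_0$ with $\onabla\eta\in L^2$. For $n=3$ we also use the weighted spaces $H^k_\delta$ of \cite{AF}, with norm $\sum_{j\leq k}\|r^{j-\delta-3/2}\onabla^j\eta\|_2$, where $r>0$ equals $|x|$ on the ends. We put $L^2_\delta=H^0_\delta$, and $\bH^k_\delta$ is the subspace whose derivatives of order less than $k$ have zero trace on $\Sigma$.

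For a pair $v=(h,p)$ of symmetric contravariant 2-tensors, set
\begin{equation}
v'=(\onabla h,p),\qquad Pv=\big(-\onabla_i\onabla_jh^{ij},\ 2\onabla_jp^{ij}\big).
\end{equation}
If $\xi=(N,X)$ consists of a function and a 1-form, set
\begin{equation}
B(v,\xi)=\int_M\big(\onabla_iN\,\onabla_jh^{ij}-2p^{ij}\onabla_iX_j\big).
\end{equation}
We regard $Pv$ as a distribution on $M\setminus\Sigma$. When it belongs to $L^1_{\rm loc}(M)$, it defines a boundary functional
\begin{equation}
\beta(v)[\xi]=\int_M\xi\cdot Pv-B(v,\xi),\qquad \xi\in C_c^\infty(M).
\end{equation}
If $v$ is locally $H^2\times H^1$ up to the boundary and $\nu$ is the outward $\og$-unit normal, then
\begin{equation}\label{green}
\beta(v)[\xi]=\oint_\Sigma\big(-N\nu_i\onabla_jh^{ij}+2X_ip^{ij}\nu_j\big).
\end{equation}

For $k=1,2$ let
$$I_kf(x)=\int_Md(x,y)^{k-n}|f(y)|\,dy,$$
and let $I_k^\epsilon f$ be the same integral restricted to $d(x,y)<\epsilon$. The \emph{integrable Kato class} (cf. \cite{AS}) is the Banach space
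$$\cK=\big\{f\in L^1:\ \|I_2^\epsilon f\|_\infty\to0\text{ as }\epsilon\to0\big\},\qquad\|f\|_\cK=\|f\|_1+\|I_2f\|_\infty.$$

\begin{definition}\label{defpairs}
An \emph{admissible pair} $(\cX,\cY)$ consists of a space $\cX$ of pairs $v=(h,p)$ and a space $\cY$ of sources $f=(f_0,f^i)$, with their natural norms, chosen from the following list.
\begin{enumerate}[(a)]
\item $\cX=\{v:h\in C_0,\ |v'|^2\in\cK\}$ and $\cY=\cK$.
\item $\cX=\{v:h\in C_0,\ v'\in L^2\cap L^{q,\ell}\}$ and $\cY=L^1\cap L^{m,1}$, where $\frac1m=\frac1q+\frac1n$. Here either $n<q<\infty$ and $1\leq\ell\leq\infty$, or $q=\ell=\infty$, or $q=n$ and $1\leq\ell\leq2$.
\item $n=3$ and $\cX=\{v:h\in C_0,\ v'\in H^{s-1}\}$, where $\frac32\leq s\leq2$. The space $\cY$ is as in (b), with $q=6/(5-2s)$.
\item $n=3$, $\cX=H^2_{-1/2}\times H^1_{-3/2}$ and $\cY=L^2_{-5/2}$.
\end{enumerate}
\end{definition}
Case (d) is the setting of \cite{phasespace,Mc}, and case (b) with $q=\infty$ corresponds to Lipschitz metrics. In case (d), and in case (c) with $s>3/2$, the norm of $\cX$ is equivalent to a Hilbert norm. In all cases $\cY\cap L^1\subset\cK$ and
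\begin{equation}\label{squares}
\|h\|_\infty^2+\big\||v'|^2\big\|_\cY+\big\||v'|^2\big\|_\cK\leq C\|v\|_\cX^2.
\end{equation}
In (b), $|v'|^2$ lies in $L^1\cap L^{q/2,\ell/2}\subset L^{m,1}$. Moreover $L^1\cap L^{m,1}\subset\cK$, because $m\geq n/2$ and $d(x,\cdot)^{2-n}$ is bounded in $L^{n/(n-2),\infty}$. Case (c) reduces to (b) through $H^{s-1}\subset L^{q,2}$, and (d) follows from the weighted Sobolev inequalities \cite[Theorem 1.2]{AF}. Thus (a) is the largest of the spaces $\cX$.

By a \emph{lattice} we mean a Banach space of measurable fields that contains $L_c^\infty$, embeds in $L^1_{\rm loc}$, and has the following two properties. First, it is solid: if $|f_1|\leq|f_2|$ and $f_2$ is in the space, then so is $f_1$, and $\|f_1\|\leq\|f_2\|$. Second, $\|1_{U_j}f\|\to0$ whenever the sets $U_j$ decrease to a null set. In particular $L^\infty_c$ is dense. Each $\cY$ is a lattice; for $\cK$ this follows from
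$$\|I_2(1_Uf)\|_\infty\leq\|I_2^\epsilon f\|_\infty+\epsilon^{2-n}\|1_Uf\|_1.$$
In any lattice, the inequality $2|F_1F_2|\leq\lambda F_1^2+\lambda^{-1}F_2^2$ gives
\begin{equation}\label{holder}
\|F_1F_2\|\leq\|F_1^2\|^{1/2}\|F_2^2\|^{1/2}.
\end{equation}

We begin with some potential estimates of a classical kind.

\begin{lemma}\label{lempot}
For measurable $f$ we have
\begin{equation}\label{pot1}
\int(I_1f)^2\leq C\int|f|\,I_2f,\qquad I_2\big((I_1f)^2\big)\leq C\|I_2f\|_\infty^2,\qquad I_2(I_1^\epsilon f)\leq C\epsilon\,I_2f.
\end{equation}
If $0\leq V\in\cK$, if $f$ vanishes where $V$ does, and if $\eta\in\dot H^1$, then
\begin{equation}\label{pot2}
\int(I_1f)^2\leq C\|I_2V\|_\infty\int\frac{|f|^2}{V},\qquad\int V|\eta|^2\leq C_V\int|\onabla\eta|^2.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\psi\geq0$ satisfies $\int\psi\leq\mu$ and $\psi\leq\mu\,d(\cdot,y)^{-n}$. Then
\begin{equation}\label{bump}
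I_2\psi(w)\leq C\mu\,d(w,y)^{2-n}.
\end{equation}
To see this, use the first hypothesis where $d(w,x)\geq\frac12d(w,y)$. On the remaining ball we have $d(x,y)\geq\frac12d(w,y)$, and the second hypothesis applies. Taking $\psi=d(\cdot,y)^{1-n}1_{\{d(\cdot,y)<\epsilon\}}$ and $\mu=C\epsilon$, and integrating against $|f(y)|$, gives the third estimate in \eqref{pot1}.

Next let $\delta=d(y,z)>0$ and $\psi_y=d(\cdot,y)^{1-n}(\delta+d(\cdot,y))^{1-n}$, and define $\psi_z$ likewise. These satisfy the hypotheses above with $\mu=C\delta^{2-n}$. If $d(x,y)\leq d(x,z)$ then $\delta+d(x,y)\leq3d(x,z)$, so by symmetry
$$d(x,y)^{1-n}d(x,z)^{1-n}\leq C\big(\psi_y(x)+\psi_z(x)\big).$$
As a function of $x$, the left side therefore has integral at most $C\delta^{2-n}$. By \eqref{bump}, its potential $I_2$ at $w$ is at most $C\delta^{2-n}(d(w,y)^{2-n}+d(w,z)^{2-n})$. Integrating against $|f(y)||f(z)|$ proves the other two estimates in \eqref{pot1}.

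The first estimate in \eqref{pot2} follows from the first in \eqref{pot1} and
$$2|f(y)||f(z)|\leq|f(y)|^2\frac{V(z)}{V(y)}+|f(z)|^2\frac{V(y)}{V(z)}.$$
Its dual form is $\int V(I_1w)^2\leq C_V\int|w|^2$. On $\R^n$ this gives the last estimate, since $|\eta|\leq CI_1(\nabla\eta)$. On $M$ we reduce to $\R^n$ by a finite partition of unity and reflection across $\Sigma$. The derivatives of the cutoffs have compact support, so the terms they produce are controlled by the Sobolev inequality.
\end{proof}

The next lemma selects, at every point of $M$, a cone of directions leading outwards.

\begin{lemma}\label{lemcones}
There are $R>0$ and a smooth proper function $t:M\to[0,\infty)$, with finitely many critical points, such that $\Sigma=t^{-1}(0)$ is a regular level and $t=|x|$ on $\{t>R\}=\{|x|>R\}$. There is also a finite Borel partition $\{W_\alpha\}$ of $M$, with a chart around each $W_\alpha$, a nonempty open cone $C_\alpha\subset\R^n$ and a radius $\rho_\alpha$, such that
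\begin{equation}\label{uphill}
y\in W_\alpha,\ z\in C_\alpha,\ |z|<\rho_\alpha\quad\Longrightarrow\quad y+z\text{ lies in the chart and }t(y+z)\geq t(y).
\end{equation}
Each piece is of one of two kinds. An \emph{outer} piece lies in $\{t>R\}$, uses the chart of an end, and has $\rho_\alpha=\infty$. An \emph{inner} piece lies in $\{t\leq R\}$ and has $\rho_\alpha<\infty$, and its points $y+z$ stay in a compact subset of its chart.
\end{lemma}
\begin{proof}
Cut off the ends at a large radius $R$. What remains is a connected cobordism from a nonempty union of spheres to $\Sigma$, so it has a Morse function without critical points of index zero \cite[Theorem 8.1]{Milnor}. Reverse this function and match it to $|x|$ in a collar of the spheres. This gives $t$, with no local maxima.

Near a regular point choose coordinates in which $t-x^1$ is constant, and use the cone $\{z^1>0\}$. At points of $\Sigma$ this cone points into $M$. Near a critical point choose coordinates $x=(x_+,x_-)$ with $t=c+|x_+|^2-|x_-|^2$, where $x_+$ has at least one component. For $y$ in the orthant $\{\varsigma_iy^i\geq0\}$, where $\varsigma_i=\pm1$, use the cone defined by
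$$\varsigma_iz^i>0\text{ for the components of }z_+,\qquad\varsigma_iz^i<0\text{ for those of }z_-,\qquad|z_+|>|z_-|.$$
Then $t(y+z)-t(y)=2y_+\cdot z_+-2y_-\cdot z_-+|z_+|^2-|z_-|^2>0$. Cover $\{t\leq R\}$ by finitely many relatively compact subsets of such charts, make them disjoint, split them into orthants, and take $\rho_\alpha$ small. Finally, split each end into orthants and use the open orthant itself as the cone.
\end{proof}

Call a linear operator $T$ \emph{Volterra} if, for every $\tau$, $Tf$ vanishes on $\{t<\tau\}$ whenever $f$ does. The following is a form of a classical fact about compact operators with a continuous chain of invariant subspaces \cite{Ringrose}.

\begin{lemma}\label{lemvolterra}
If $T$ is a compact Volterra operator on a lattice, then $I-T$ is invertible and its inverse is Volterra.
\end{lemma}
\begin{proof}
Suppose $f-Tf$ vanishes on $\{t<\tau\}$, where $0<\tau\leq\infty$. Let $a\in[0,\tau]$ be maximal such that $f=0$ on $\{t<a\}$, and assume $a<\tau$. Let $\chi_\epsilon$ be the indicator function of $\{a\leq t<a+\epsilon\}$, with $a+\epsilon<\tau$. Since $f-\chi_\epsilon f$ vanishes on $\{t<a+\epsilon\}$,
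$$\chi_\epsilon f=\chi_\epsilon Tf=\chi_\epsilon T(\chi_\epsilon f).$$
The level sets of $t$ are null, so multiplication by $\chi_\epsilon$ tends to zero strongly. As $T$ is compact, $\|\chi_\epsilon T\|\to0$. Hence $\chi_\epsilon f=0$ for small $\epsilon$, contrary to the choice of $a$. So $f=0$ on $\{t<\tau\}$. The case $\tau=\infty$ gives injectivity, and the Fredholm alternative completes the proof.
\end{proof}

Compactness will come from the following observation. Call an operator \emph{weakly singular} if it is a finite sum of operators given in charts by $f\mapsto b_1\,\big(\kappa*(b_2f)\big)$, where $b_1,b_2\in L^\infty_c$ and $\kappa$ is smooth away from the origin and $O(|z|^{1-n})$ near it. Such an operator is compact on $L^1$ and on each $\cY$. Indeed, split $\kappa$ with a smooth cutoff at radius $\epsilon$. The inner part gives an operator of norm $O(\epsilon)$, by Young's inequality and interpolation in the Lebesgue and Lorentz norms, and by \eqref{pot1} in the Kato norm. Convolution with the outer part maps $L^1$ boundedly into $C^1$ on compact sets, so the Arzel\`a--Ascoli theorem applies.

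In Section \ref{Scrit} we also need two weaker norms. Let $\cE=\dot H^1\times L^2$, with norm $\|v'\|_2$. For $V\in\cK$ with a positive lower bound on each compact set, let $\cZ_V\subset L^1$ be the lattice with squared norm $\int|f|^2/V$.

\begin{prop}\label{propS}
There is a Volterra operator $S$ on $L^1_{\rm loc}(M)$ with the following properties.
\begin{enumerate}[(i)]
\item If $Sf=(h,p)$, then $PSf=f$, $h|_\Sigma=0$ and $\beta(Sf)=0$.
\item $S:\cY\to\cX$ is bounded for every admissible pair. In case (d) its range lies in $\bH^2_{-1/2}\times\bH^1_{-3/2}$.
\item $S:\cZ_V\to\cE$ is compact.
\item $\|Sf\|_\cE\leq C\|f\|_{2n/(n+2)}$ for $f\in L^\infty_c$ supported in $\{t>R\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We start from the kernels of Mao and Tao \cite{MT}. Let $\theta_\alpha$ be smooth on the unit sphere, supported in $C_\alpha$, and of integral one. Put
$$k^{ij}=\frac{z^iz^j}{|z|^n}\theta_\alpha\Big(\frac z{|z|}\Big),\qquad e^i=\frac{z^i}{|z|^n}\theta_\alpha\Big(\frac z{|z|}\Big),\qquad l^{ij}_a=\delta^i_ae^j+\delta^j_ae^i-\partial_ak^{ij}.$$
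Integration along rays gives $\partial_jk^{ij}=e^i$ and $\partial_ie^i=\delta_0$, the Dirac mass. Hence $\partial_i\partial_jk^{ij}=\delta_0$ and $\partial_jl^{ij}_a=\delta^i_a\delta_0$. For an inner piece let $\zeta_\alpha$ be a smooth cutoff, equal to one near the origin and supported in $\{|z|<\rho_\alpha\}$. For an outer piece let $\zeta_\alpha=1$. In the chart of $W_\alpha$ define
$$S_\alpha f=\Big(-(\zeta_\alpha k)*(1_{W_\alpha}f_0),\ \tfrac12(\zeta_\alpha l_a)*(1_{W_\alpha}f^a)\Big),$$
extend it by zero, and set $S_0=\sum_\alpha S_\alpha$. By \eqref{uphill}, $S_0$ is Volterra. Since $t$ is proper, $S_0$ is defined on $L^1_{\rm loc}$. For $v=(h,p)=S_0f$ we have
\begin{equation}\label{pointwise}
|h|\leq CI_2f,\qquad|v'|\leq CI_1f.
\end{equation}
Furthermore $PS_0=I-\cR$, where $\cR$ collects the terms containing Christoffel symbols of $\og$ or derivatives of $\zeta_\alpha$. Only inner pieces contribute to $\cR$, and it is weakly singular and Volterra. By Lemma \ref{lemvolterra}, $I-\cR$ is invertible on $L^1$ and on each $\cY$. As $\cR$ maps $L^1_{\rm loc}$ into $L^1$, the operator $I-\cR$ is also bijective on $L^1_{\rm loc}$, and all these inverses agree. Define the Volterra operator
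$$S=S_0(I-\cR)^{-1}.$$

(i) Clearly $PS=I$. In a boundary chart, extend $\og$ smoothly across $\{x^1=0\}$. The convolution $S_\alpha f$ lies in $W^{1,1}\times L^1$ on $\R^n$ and vanishes for $x^1<0$, so its first component has zero trace. The formula for $PS_\alpha f$ holds as a distributional identity across $\{x^1=0\}$. Testing it against $\xi$ gives $\beta(S_\alpha f)=0$.

(ii) It suffices to bound $S_0$ on the dense subspace $L^\infty_c$. There $h$ is continuous and $O(|x|^{2-n})$, while $v'$ is bounded and $O(|x|^{1-n})$. Case (a) follows from \eqref{pointwise} and \eqref{pot1}. In case (b) we add O'Neil's inequality \cite{ONeil}, by which $I_1$ is bounded from $L^{m,1}$ to $L^{q,1}$, or to $L^\infty$ if $m=n$.

The distributions $\partial^2k$ and $\partial l$ are homogeneous of degree $-n$ and smooth away from the origin, so they are Calder\'on--Zygmund kernels. In case (c) this bounds $\onabla v'$ in $L^m$, where $1/m=(7-2s)/6$. Since $v'$ is bounded in $L^2$ and $\dot W^{1,m}(\R^3)\subset\dot H^{s-1}(\R^3)$, it is bounded in $H^{s-1}$.

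In case (d), the inner pieces are handled by the $L^2$ theory of these kernels. For the outer pieces, Calder\'on--Zygmund operators are bounded on $L^2(\R^3,|x|^2dx)$ \cite{Stein}, and
$$\big\||x|^{-1}I_2f\big\|_2+\|I_1f\|_2\leq C\big\||x|f\big\|_2$$
by \cite{SW}. In a boundary chart $S_\alpha f$ is then in $H^2\times H^1$ on $\R^3$ and vanishes for $x^1<0$, so all its traces vanish.

(iii) We claim that any operator whose kernel is $O(d^{1-n})$ is compact from $\cZ_V$ to $L^2$. Let $U_j=\{V>j\}\cup\{t>j\}$. By \eqref{pot2}, its restriction to fields supported in $U_j$ has norm at most $C\|1_{U_j}V\|_\cK^{1/2}$, which tends to zero. On the relatively compact complement of $U_j$, the norm of $\cZ_V$ controls that of $L^2$. There the part of the kernel with $d<\epsilon$ has norm $O(\epsilon)$ on $L^2$, and the rest is Hilbert--Schmidt because $2n-2>n$. This proves the claim.

It follows that $S_0:\cZ_V\to\cE$ is compact. Since $\cR f$ is supported in a fixed compact set, on which $V$ is bounded below, $\cR$ is compact on $\cZ_V$. By Lemma \ref{lemvolterra}, $(I-\cR)^{-1}$ is bounded on $\cZ_V$.

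(iv) For such $f$ we have $\cR f=0$, so $Sf=S_0f$. Now use \eqref{pointwise} and the Hardy--Littlewood--Sobolev inequality.
\end{proof}

\section{The phase space}\label{Sphase}
We keep the conventions of \cite{phasespace,Mc}. Write $\sqrt g=(\det g/\det\og)^{1/2}$ and $\pi^{ij}=(K^{ij}-g^{ij}\tr_gK)\sqrt g$. The constraint map is
\begin{equation}
\Phi_0=R(g)\sqrt g-\Big(|\pi|_g^2-\frac{(\tr_g\pi)^2}{n-1}\Big)\Big/\sqrt g,\qquad\Phi_i=2\nabla_k\pi^k_i.
\end{equation}
In place of $g$ we use its cofactor tensor, and we denote the data by $u$:
$$A^{ij}=(\sqrt g)^2g^{ij},\qquad u=(A-\og^{-1},\pi).$$
In an $\og$-orthonormal frame the inverse relation is $g=(\det A)^{1/(n-1)}A^{-1}$. For an admissible pair, the \emph{phase space} is the convex open set
$$\cF=\{u\in\cX:A>0\}.$$
The first factor of $\cX$ is a Banach algebra, stable under composition with smooth functions that vanish at zero. This follows from the chain rule, or from Moser's estimate in case (c). By the holomorphic functional calculus, $g\mapsto A$ is thus an analytic diffeomorphism, and it makes no difference whether the regularity is imposed on $g-\og$ or on $A-\og^{-1}$.

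For such data, $\Phi$ is a distribution in $H^{-1}_{\rm loc}+L^1_{\rm loc}$, as in \cite{GT}. Distributions of this class can be multiplied by continuous $H^1_{\rm loc}$ functions. Fix a source $\sigma=(\sigma_0,\sigma_i)\in\cY$ and put
$$\cC(\sigma)=\{u\in\cF:\Phi(u)=\sigma\}.$$

\begin{lemma}\label{lemsemi}
There is a real-analytic map $Q:\cF\to\cY$ such that
\begin{equation}\label{semilinear}
\big(\sqrt g\,(\Phi_0-\sigma_0),\ g^{ij}(\Phi_j-\sigma_j)\big)=Pu-Q(u).
\end{equation}
Its derivative has the form $DQ_uv=c_0\cdot h+c_1\cdot v'$, where
\begin{equation}\label{coeff}
|c_0|+|c_1|^2\leq C\big(|u'|^2+|\sigma|+|\Ric(\og)|\big)
\end{equation}
and $C$ depends only on $n$ and on upper and lower bounds for $A$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the difference of the connections of $g$ and $\og$. Up to terms quadratic in $\onabla g$, the scalar curvature is $\onabla_iY^i+g^{ij}\Ric(\og)_{ij}$, where
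$$Y^i=g^{jk}\Gamma^i_{jk}-g^{ij}\Gamma^k_{kj}=g^{il}g^{jk}\big(\onabla_jg_{kl}-\onabla_lg_{jk}\big).$$
Differentiating the definition of $A$ gives $\onabla_jA^{ij}=-(\sqrt g)^2Y^i$. Therefore
$$(\sqrt g)^2R(g)=-\onabla_i\onabla_jA^{ij}+A^{ij}\Ric(\og)_{ij}-\mathfrak q_A(\onabla A,\onabla A),$$
where $\mathfrak q_A$ is a quadratic form whose coefficients are polynomials in $A$ and in powers of $\det A$. As $\pi$ is a density, $g^{ij}\Phi_j=2\onabla_j\pi^{ij}+2\Gamma^i_{jk}\pi^{jk}$. Thus \eqref{semilinear} holds with
\begin{align*}
Q_0&=\mathfrak q_A(\onabla A,\onabla A)+|\pi|_g^2-\frac{(\tr_g\pi)^2}{n-1}-A^{ij}\Ric(\og)_{ij}+\sqrt g\,\sigma_0,\\
Q^i&=-2\Gamma^i_{jk}\pi^{jk}+g^{ij}\sigma_j.
\end{align*}
Each term is a coefficient, analytic in $A$ with values in $L^\infty$, multiplied by either $u'\otimes u'$ or a fixed element of $\cY$. Analyticity follows from \eqref{squares} and \eqref{holder}, and \eqref{coeff} follows by differentiation.
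\end{proof}

Given $u_0\in\cC(\sigma)$, with metric $g_0$, we consider two spaces of extensions:
\begin{align*}
\cC_D(u_0)&=\{u\in\cC(\sigma):g=g_0\text{ on }\Sigma\},\\
\cC_B(u_0)&=\{u\in\cC_D(u_0):\beta(u)=\beta(u_0)\}.
\end{align*}
Here $\beta(u)$ is defined because $Pu=Q(u)$ is locally integrable. The first space carries the Dirichlet condition of \cite{Mc}.

The second space fixes the remaining Bartnik data, in a form that does not require them to have traces. To see this, suppose that $u$ and $u_0$ are locally $H^2\times H^1$ and that $g=g_0$ on $\Sigma$. Use coordinates with $x^1=t$. The mean curvature in the direction of increasing $t$ satisfies
\begin{equation}\label{meancurv}
H=\frac1{\sqrt g}\onabla_i\bigg(\frac{A^{ij}\partial_jt}{\sqrt{A(dt,dt)}}\bigg),\qquad\text{so that}\qquad H-H_0=\frac{\partial_1(A-A_0)^{11}}{2\sqrt g\sqrt{A^{11}}}.
\end{equation}
Also $\nu_i\onabla_j(A-A_0)^{ij}=\nu_1\partial_1(A-A_0)^{11}$. Up to a positive factor determined by $g|_\Sigma$, the $g$-normal and tangential parts of $\pi^{ij}\partial_jt$ are $-\tr_\Sigma K$ and $\omega$. By \eqref{green}, the equality $\beta(u)=\beta(u_0)$ therefore holds precisely when $H$, $\tr_\Sigma K$ and $\omega$ agree. As in \cite{Mc}, the normal components of $g$ are fixed on $\Sigma$ too. This is a choice of gauge, which we release for $H^2\times H^1$ data in Section \ref{Sgeom}.

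Submanifolds are understood to be modelled on closed subspaces. Outside the Hilbert cases we do not assert that these subspaces are complemented.

\begin{theorem}\label{thmchart}
Let $(\cX,\cY)$ be an admissible pair and let $\sigma\in\cY$. Then
$$\Psi(u)=u-SQ(u)$$
is a real-analytic diffeomorphism from $\cF$ onto an open subset of $\cX$, and
$$\Psi(\cC(\sigma))=\Psi(\cF)\cap\ker P.$$
For each $u_0\in\cC(\sigma)$, the images of $\cC_D(u_0)$ and $\cC_B(u_0)$ are the intersections of $\Psi(\cF)$ with closed affine subspaces of $\ker P$. In particular, $\cC(\sigma)$, $\cC_D(u_0)$ and $\cC_B(u_0)$ are closed analytic submanifolds of $\cF$, each covered by one chart.
\end{theorem}
\begin{proof}
Consider any operator $\Lambda v=c_0\cdot h+c_1\cdot v'$ with $|c_0|+|c_1|^2\in\cY$. By \eqref{squares} and \eqref{holder},
$$\|\Lambda\|_{\cX\to\cY}\leq C\big(\|c_0\|_\cY+\big\||c_1|^2\big\|_\cY^{1/2}\big).$$
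Truncating the coefficients, we see that $\Lambda$ is a norm limit of operators $\Lambda_j$ of the same form with coefficients in $L^\infty_c$. Each $\Lambda_jS_0$ is weakly singular, since by the Volterra property it sees its argument only on a compact set. Hence $\Lambda S=\Lambda S_0(I-\cR)^{-1}$ is compact on $\cY$. It is also Volterra, so Lemma \ref{lemvolterra} shows that
\begin{equation}\label{key}
I-\Lambda S\quad\text{is invertible on }\cY.
\end{equation}

Take first $\Lambda=DQ_u$. Then $D\Psi_u=I-S\Lambda$ has the bounded inverse $I+S(I-\Lambda S)^{-1}\Lambda$. Thus $\Psi$ is a local analytic diffeomorphism at every point of $\cF$.

Next suppose that $\Psi(u_1)=\Psi(u_2)$. Then $u_1-u_2=Sf$, where $f=Q(u_1)-Q(u_2)$. Since $\cF$ is convex, we may take
$$\Lambda=\int_0^1DQ_{u_2+\tau(u_1-u_2)}\,d\tau,$$
which has the required form by \eqref{coeff}. We find $f=\Lambda(u_1-u_2)=\Lambda Sf$, so $f=0$ by \eqref{key}. Hence $\Psi$ is injective.

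By Proposition \ref{propS}(i), $P\Psi(u)=Pu-Q(u)$, and this vanishes exactly on $\cC(\sigma)$. The first components of $u$ and $\Psi(u)$ agree on $\Sigma$, and $\beta(\Psi(u))=\beta(u)$ for $u\in\cC(\sigma)$. So $\cC_D(u_0)$ and $\cC_B(u_0)$ correspond respectively to
$$\Psi(u_0)+\{v\in\ker P:h|_\Sigma=0\},\qquad\Psi(u_0)+\{v\in\ker P:h|_\Sigma=0,\ \beta(v)=0\}.$$
Both sets are closed, since $\beta(v)[\xi]=-B(v,\xi)$ on $\ker P$.
\end{proof}

We record two consequences. At $u\in\cC(\sigma)$, the linearised constraint operator is
\begin{equation}\label{defL}
L=P-DQ_u=\big(\sqrt g\,D\Phi_0,\ g^{ij}D\Phi_j\big).
\end{equation}
By \eqref{key} it has the right inverse
\begin{equation}\label{defG}
G=S(I-T)^{-1},\qquad T=DQ_u\circ S.
\end{equation}
Pulling back the subspaces above by $D\Psi_u$ gives
\begin{equation}\label{tangent}
T_u\cC_D=\{v\in\cX:Lv=0,\ h|_\Sigma=0\},\qquad T_u\cC_B=\{v\in T_u\cC_D:\beta(v)=0\}.
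\end{equation}

\begin{remark}
The same map $\Psi$ serves for every admissible pair whose source space contains $\sigma$. It labels each solution of the constraints by a solution of the linear equation $Pv=0$. We do not claim that every solution of $Pv=0$ occurs as a label.
\end{remark}

\subsection{The largest phase space}
The constraints make sense for continuous metrics with merely $u'\in L^2$, so one may ask whether Theorem \ref{thmchart} holds beyond case (a). The obstruction is already visible at flat data.

In this subsection $M$ is $\R^n$ with an open ball removed, placed so that $M$ contains the ball $B_{10}$ about the origin. We take $\og$ Euclidean, $\sigma=0$ and $u_0=0$. For a Banach space $\cW\subset L^2(\R^n)$, let $\cX[\cW]$ consist of the $v$ for which $h\in C_0$ and the components of $v'$ are restrictions to $M$ of elements of $\cW$. The formulas of Lemma \ref{lemsemi} define an analytic map $Q$ from a neighbourhood of zero in $\cX[\cW]$ to $L^1$, so $\cC(0)$, $\cC_D(0)$ and $\cC_B(0)$ are still defined. Say that $\cW$ has the \emph{manifold property} if at least one of these three sets is a $C^2$ submanifold of $\cX[\cW]$ near zero.

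\begin{theorem}\label{thmsharp}
\begin{enumerate}[(i)]
\item Let $\cW$ be solid, with continuous inclusions $L^2\cap L^\infty\subset\cW\subset L^2$. Suppose that the Euclidean similarities with ratio in $[\frac12,2]$ act on $\cW$ with uniformly bounded norm. If $\cW$ has the manifold property, then
\begin{equation}\label{necessary}
\|F^2\|_\cK\leq C\|F\|_\cW^2\qquad\text{for all }F\in C_c(\R^n).
\end{equation}
Hence, if $C_c$ is dense in $\cW$, then $\cX[\cW]$ is contained in the space of case (a).
\item For $2<q<\infty$ and $1\leq\ell\leq\infty$, the space $L^2\cap L^{q,\ell}$ has the manifold property if and only if $q>n$, or $q=n$ and $\ell\leq2$.
\item For $n=3$ and $1\leq s\leq2$, the space $H^{s-1}$ has the manifold property if and only if $s\geq3/2$.
\end{enumerate}
\end{theorem}
The space $\{F:F^2\in\cK\}$ satisfies all the hypotheses in (i), including density of $C_c$, so it is the largest space that does. By (ii), the manifold property fails for $(C^0\cap W^{1,n})\times L^n$, although this space has the same scaling as case (a). The proof averages over symmetries, in the spirit of Bourgain and Brezis's proof that the divergence has no bounded linear right inverse from $L^n$ to $L^\infty$ \cite{BB}.

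\begin{proof}
The positive statements are contained in Theorem \ref{thmchart}. Suppose, then, that $\cW$ is one of the spaces in (i)--(iii) and has the manifold property. Let $\mathcal T$ be the tangent space at zero of the submanifold in question. Choose a $C^2$ parametrisation of it by a neighbourhood of zero in $\mathcal T$, whose derivative at zero is the inclusion. Its second derivative is a bounded bilinear map $\Pi:\mathcal T\times\mathcal T\to\cX[\cW]$. Both $Q$ and $DQ$ vanish at zero, so differentiating $Pu=Q(u)$ twice gives
\begin{equation}\label{second}
P\,\Pi(v,v)=D^2Q|_{u=0}(v,v).
\end{equation}

\emph{Test directions.} If $p\in C_c^\infty(B_{10})$ is divergence-free, then $v=(0,p)$ lies in $\mathcal T$. Indeed, $\cX[\cW]$ continuously contains the space of case (b) with $q=\infty$, or that of case (c) with $s=2$. In this smaller space, $\tau\mapsto\Psi^{-1}(\tau v)$ is a curve in $\cC_B(0)$ through zero with velocity $v$.

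Take a nonzero $\psi\in C_c^\infty(B_1)$ and let $\varphi$ be the divergence-free tensor whose nonzero components are
$$\varphi^{11}=\partial_2^2\psi,\qquad\varphi^{22}=\partial_1^2\psi,\qquad\varphi^{12}=\varphi^{21}=-\partial_1\partial_2\psi.$$
Scale $\psi$ so that $|\varphi|\leq1$. Integration by parts gives $\int|\varphi|^2=\int(\tr\varphi)^2$. As $n\geq3$, the integral of $|\varphi|^2-(\tr\varphi)^2/(n-1)$ is positive.

Fix $\rho\in(0,1]$; the constants below do not depend on it. For $|y|\leq5$ let $p_y=\varphi((\cdot-y)/\rho)$ and $v_y=(0,p_y)$, and let $h_y$ be the first component of $\Pi(v_y,v_y)$. The function $h_y(x)$ is jointly continuous in $x$ and $y$.

\emph{A lower bound.} By \eqref{second},
$$-\partial_i\partial_jh_y^{ij}=2|p_y|^2-\frac{2(\tr p_y)^2}{n-1}.$$
Let $|y|\leq1$ and $\rho\leq a\leq1$. Test this equation against a cutoff that equals one on $B_a(y)$, is supported in $B_{2a}(y)$, and has Hessian $O(a^{-2})$. We obtain
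\begin{equation}\label{lower}
a^{-n}\int_{a\leq|z|\leq2a}|h_y(y-z)|\,dz\geq c\,\rho^na^{2-n},\qquad c>0.
\end{equation}

\emph{An upper bound.} Take finitely many points $z_k$ with $|z_k|\leq5$, real numbers $b_k$ and signs $\varsigma_k$. If $\epsilon_k$ are independent uniformly distributed signs, then
$$\sum_k\varsigma_kb_k^2\,\Pi(v_{z_k},v_{z_k})=\mathbb E\,\Pi\Big(\sum_k\epsilon_kb_kv_{z_k},\ \sum_k\epsilon_k\varsigma_kb_kv_{z_k}\Big).$$
Given $x$ and a pair of indices $ij$, choose $\varsigma_k$ to be the sign of $h^{ij}_{z_k}(x)$. The norm of $\cX[\cW]$ controls the supremum of the first component, so
\begin{equation}\label{upper}
\sum_kb_k^2|h_{z_k}(x)|\leq C\max_\pm\Big\|\sum_k\pm b_kp_{z_k}\Big\|_\cW^2.
\end{equation}

\emph{Averaging.} Let $\rho\leq|y_k|\leq1$, and apply \eqref{upper} with $z_k=x+\lambda\Theta y_k$. Integrate over $x\in B_3$, and average over $\Theta\in O(n)$ and over $\lambda\in[1,2]$ with density proportional to $\lambda^{n-1}$. For each $k$, the point $z=\lambda\Theta y_k$ is uniformly distributed on the annulus $|y_k|\leq|z|\leq2|y_k|$. For fixed $z$, the point $y=x+z$ ranges over a set containing $B_1$. Using \eqref{lower} with $a=|y_k|$, we arrive at
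\begin{equation}\label{averaged}
\sum_kb_k^2\rho^n|y_k|^{2-n}\leq C\sup_{x,\Theta,\lambda,\pm}\Big\|\sum_k\pm b_k\,p_{x+\lambda\Theta y_k}\Big\|_\cW^2.
\end{equation}

\emph{Conclusion.} For (i), tile $\R^n$ by cubes of side $2\rho$ with a vertex at the origin. Let $y_k$ be those centres that lie in $B_1$, and let $b_k$ be the minimum of $|F|$ on the corresponding cube. The $k$th term on the right of \eqref{averaged} is supported in the image of that cube under $y\mapsto x+\lambda\Theta y$. The sum is therefore bounded pointwise by $|F(\lambda^{-1}\Theta^{-1}(\cdot-x))|$, and the right side is at most $C\|F\|_\cW^2$. Letting $\rho\to0$, Fatou's lemma gives
$$\int_{B_1}F(y)^2|y|^{2-n}\,dy\leq C\|F\|_\cW^2.$$
Applying this to the translates of $F$, and using $\cW\subset L^2$, we get \eqref{necessary}.

For (ii), we check that \eqref{necessary} fails in the remaining cases. If $q<n$, take $F=\rho^{-1}\psi(\cdot/\rho)$ and let $\rho\to0$. Then $I_2(F^2)(0)$ is a positive constant while $\|F\|_\cW\to0$. If $q=n$ and $\ell>2$, take $F=(\min\{\epsilon^{-1},|x|^{-1}\}-1)_+$. Then $I_2(F^2)(0)$ is comparable to $\log(1/\epsilon)$, while $\|F\|_\cW^2\leq C(\log(1/\epsilon))^{2/\ell}$.

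For (iii), use \eqref{averaged} with a single point satisfying $|y_1|=\rho$. It gives $\rho^2\leq C\rho^{5-2s}$ for all small $\rho$, and so $s\geq3/2$.
\end{proof}

\section{Critical points of the ADM mass}\label{Scrit}
We return to general $M$ and an admissible pair, and now assume $\sigma\in\cY\cap L^1$. Choose a constant $\xi_\infty=(N_\infty,X_\infty)\in\R^{1+n}$ on each end. Let $\xiref$ be smooth, zero near $\Sigma$, and equal to $\xi_\infty$ near infinity. The map $Q$ is also analytic with values in $L^1$, so
\begin{equation}\label{energy}
E(u)=\int_M\xiref\cdot Q(u)-B(u,\xiref)
\end{equation}
is an analytic function on $\cF$. It plays the part of Bartnik's regularised Hamiltonian \cite{phasespace}.

On $\cC(\sigma)$ we have $Q(u)=Pu$, so there $E$ depends on $\xiref$ only through $\xi_\infty$. Take $\xiref=\chi_a\xi_\infty$, where $\chi_a=\chi(|x|/a)$ increases from $0$ to $1$ across $a\leq|x|\leq2a$, and let $a\to\infty$. The first term in \eqref{energy} tends to zero. In the second,
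$$-\partial_jA^{ij}=\partial_jg_{ij}-\partial_ig_{jj}+O(|g-\og||\partial g|),$$
and the error contributes nothing in the limit, by Hardy's inequality. Hence
$$E(u)=\lim_{a\to\infty}\int\partial_i\chi_a\,\Big(N_\infty(\partial_jg_{ij}-\partial_ig_{jj})+2X_{\infty j}\pi^{ij}\Big).$$
This is the ADM flux averaged over large spheres. That is, $E=2(n-1)|S^{n-1}|\,\xi_\infty^\mu\mathbb P_\mu$, summed over the ends, where $\mathbb P$ is the ADM energy-momentum.

Let $\Xi=\xiref+\dot H^1$. We call $\xi\in\Xi$ a \emph{generalised Killing field} of $u\in\cC(\sigma)$ if
\begin{equation}\label{KID}
B(v,\xi)=\int_M\xi\cdot DQ_uv\qquad\text{for all }v\in C_c^\infty(M\setminus\Sigma).
\end{equation}
By \eqref{defL}, this is the weak form of $D\Phi_u^*(\sqrt g\,N,g^{ij}X_j)=0$. For smooth vacuum data, that equation characterises the lapse and shift of a spacetime Killing field \cite{Moncrief}. Following \cite{phasespace,Mc}, we call $u$ \emph{stationary} if it has such a field with $\xi_\infty$ timelike.

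\begin{theorem}\label{thmcrit}
Let $(\cX,\cY)$ be an admissible pair, let $\sigma\in\cY\cap L^1$, and let $u\in\cC(\sigma)$.
\begin{enumerate}[(i)]
\item $u$ is a critical point of $E$ on $\cC_B(u)$ if and only if it has a generalised Killing field in $\Xi$.
\item $u$ is a critical point of $E$ on $\cC_D(u)$ if and only if it has a generalised Killing field in $\Xi$ with zero trace on $\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $DQ=DQ_u$, and put $V=|c_0|+|c_1|^2+e^{-t}$, with $c_0$ and $c_1$ as in Lemma \ref{lemsemi}. Then $V\in\cK$ by \eqref{coeff} and \eqref{squares}. By \eqref{pot2},
$$\int\frac{|DQ\,v|^2}V\leq2\int\big(V|h|^2+|v'|^2\big)\leq C\|v\|_\cE^2,$$
so $DQ:\cE\to\cZ_V$ is bounded. The dual of $\cZ_V$ is $L^2(V\,dx)$. It contains $\xiref$, and by \eqref{pot2} it continuously contains $\dot H^1$. In particular, the derivative
$$DE\,v=\int\xiref\cdot DQ\,v-B(v,\xiref)$$
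extends continuously from $\cX$ to $\cE$. Likewise, \eqref{KID} extends by density to all $v\in\cE$ whose first component has zero trace.

\emph{Sufficiency.} Let $\xi=\xiref+\eta$ be a generalised Killing field, and let $v$ be a tangent vector as in \eqref{tangent}. Then $Pv=DQ\,v\in\cZ_V$, so $\beta(v)$ extends continuously to $\dot H^1$. We have $\beta(v)[\eta]=0$. In case (i) this is because $\beta(v)=0$, and in case (ii) it is because $\eta$ is a limit of fields supported away from $\Sigma$. Therefore
$$DE\,v=DE\,v+\beta(v)[\eta]=\int\xi\cdot DQ\,v-B(v,\xi)=0.$$

\emph{Construction of the multiplier.} Suppose conversely that $u$ is critical on $\cC_B(u)$. By Proposition \ref{propS}(iii), the Volterra operator $T=DQ\circ S$ is compact on $\cZ_V$. It is also compact on $\cY$, and hence on the lattice $\cY\cap\cZ_V$. By Lemma \ref{lemvolterra}, formula \eqref{defG} defines a bounded operator $G:\cZ_V\to\cE$, which agrees on $\cY\cap\cZ_V$ with the right inverse $G:\cY\to\cX$ of $L$. Define $\lambda\in L^2(V\,dx)$ by
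\begin{equation}\label{deflambda}
\int\lambda\cdot f=DE(Gf)\qquad\text{for all }f\in\cZ_V,
\end{equation}
and put $\xi=\xiref+\lambda$.

If $v\in C_c^\infty(M\setminus\Sigma)$, then $Lv\in\cY\cap\cZ_V$, and $v-GLv$ lies in $T_u\cC_B$ by \eqref{tangent} and Proposition \ref{propS}(i). Criticality gives $DE\,v=\int\lambda\cdot Lv$. Integration by parts gives $DE\,v=-\int\xiref\cdot Lv$. Hence
\begin{equation}\label{veryweak}
\int\xi\cdot Lv=0.
\end{equation}
Once we know that $\lambda\in\dot H^1$, this is \eqref{KID}.

\emph{Decay.} Replacing $f$ by $f-Tf$ in \eqref{deflambda}, we find
$$\Big|\int\lambda\cdot f\Big|=\Big|DE(Sf)+\int\lambda\cdot DQ(Sf)\Big|\leq C\|Sf\|_\cE.$$
By Proposition \ref{propS}(iv) and duality, $\lambda\in L^{2n/(n-2)}$ on $\{t>R\}$.

\emph{Regularity.} For $v\in C_c^\infty(M\setminus\Sigma)$ we have
\begin{equation}\label{dualbound}
\Big|\int\lambda\cdot Pv\Big|=\Big|DE\,v+\int\lambda\cdot DQ\,v\Big|\leq C\|v\|_\cE.
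\end{equation}
Write $\lambda=(\lambda_0,\lambda_i)$. Taking $v=(0,p)$ shows that $\onabla_{(i}\lambda_{j)}\in L^2$. Taking $v=(h,0)$ shows that $\onabla^2\lambda_0$ is bounded by $C\|\onabla h\|_2$ as a functional of $h$. Also $\lambda\in L^2_{\rm loc}(M)$, because $V\geq e^{-t}$. In view of the identity
$$\partial_i\partial_j\lambda_k=\partial_i\partial_{(j}\lambda_{k)}+\partial_j\partial_{(i}\lambda_{k)}-\partial_k\partial_{(i}\lambda_{j)},$$
all second derivatives of $\lambda$ lie in $H^{-1}$ on every small coordinate ball or half-ball. Lions's lemma \cite{ACM} states that a distribution on a bounded Lipschitz domain whose gradient is in $H^{-1}$ belongs to $L^2$. Applied to $\partial\lambda$, it shows that $\lambda\in H^1_{\rm loc}$ up to $\Sigma$.

On an end, fix a cutoff $\chi_a$ with $a>R$. By \eqref{dualbound} and the same identity, $\Delta(\chi_a\lambda)$ belongs to the dual of $\dot H^1(\R^n)$. It therefore equals $\Delta w$ for some $w\in\dot H^1(\R^n)$. The difference $\chi_a\lambda-w$ is harmonic and lies in $L^{2n/(n-2)}(\R^n)$, so it is zero. Thus $\lambda\in\dot H^1$, and (i) is proved.

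\emph{Boundary values.} Finally, suppose that $u$ is critical on $\cC_D(u)$. It is then critical on $\cC_B(u)$, so the field $\xi$ above is a generalised Killing field. Let $v\in C_c^\infty(M)$ satisfy $h|_\Sigma=0$. Now $v-GLv\in T_u\cC_D$, and $\xiref$ vanishes near $\Sigma$, so the derivation of \eqref{veryweak} applies to $v$. Equation \eqref{KID} holds for $v$ as well. Together they give $\int\xi\cdot Pv=B(v,\xi)$, that is,
$$\oint_\Sigma\big(-N\nu_i\onabla_jh^{ij}+2X_ip^{ij}\nu_j\big)=0.$$
Since $\nu_i\onabla_jh^{ij}$ and $p^{ij}\nu_j$ can be prescribed freely, $\xi$ has zero trace.
\end{proof}

\begin{corollary}\label{cormass}
In the setting of Theorem \ref{thmcrit}, suppose that $M$ has one end and that the energy-momentum $\mathbb P=(\mathbb P_0,\vec{\mathbb P})$ of $u$ satisfies $\mathbb P_0>|\vec{\mathbb P}|$. Then $u$ is a critical point of the mass $\mathfrak m=(\mathbb P_0^2-|\vec{\mathbb P}|^2)^{1/2}$ on $\cC_B(u)$ if and only if it is stationary with $\xi_\infty=(\mathbb P_0,-\vec{\mathbb P})/\mathfrak m$.
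\end{corollary}
\begin{proof}
For this fixed choice of $\xi_\infty$ we have $D\mathfrak m_u=\xi^\mu_\infty D\mathbb P_\mu$. Now apply Theorem \ref{thmcrit}(i).
\end{proof}

\subsection{Geometric boundary data}\label{Sgeom}
We end in the Hilbert space setting of \cite{Mc,note}, which is case (d). Here the Cauchy data $(g,\partial_1g,\pi)|_\Sigma$ exist as traces in $H^{3/2}\times H^{1/2}\times H^{1/2}$. Conjecture 2.1 of \cite{note} asks for a target space onto which $D\Phi$ is surjective when all of these traces are fixed. We show that the full space $L^2_{-5/2}$ will do. We also adjoin the Bartnik data to the constraint map, as \cite{Mc} proposed for the mean curvature, and we no longer fix the normal components of $g$.

\begin{theorem}\label{thmgeom}
In case (d), the following statements hold at every point of $\cF$.
\begin{enumerate}[(i)]
\item $D\Phi:\bH^2_{-1/2}\times\bH^1_{-3/2}\to L^2_{-5/2}$ is surjective.
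\item The map
$$\big(\Phi,\ g|_{T\Sigma},\ H,\ \tr_\Sigma K,\ \omega\big):\cF\to L^2_{-5/2}\times H^{3/2}\times H^{1/2}\times H^{1/2}\times H^{1/2}$$
is a submersion.
\end{enumerate}
Consequently the solutions of $\Phi=\sigma$ with fixed Cauchy data, and those with fixed Bartnik data, form Hilbert submanifolds of $\cF$. If $\sigma\in L^1$, then every critical point of $E$ on either submanifold has a generalised Killing field in $\Xi$.
\end{theorem}
\begin{proof}
Given $u\in\cF$, take $\sigma=\Phi(u)$. By Proposition \ref{propS}(ii), the right inverse \eqref{defG} of $L$ takes values in $\bH^2_{-1/2}\times\bH^1_{-3/2}$. The factors $\sqrt g$ and $g^{ij}$ in \eqref{defL} act invertibly on $L^2_{-5/2}$, and a variation of $A$ lies in $\bH^2_{-1/2}$ exactly when the corresponding variation of $g$ does. This proves (i).

By the trace theorem, every variation of the Cauchy data is realised by an element of $\cX$. By (i), we may then prescribe $D\Phi$ without changing that variation. For (ii) it remains to see that the map from Cauchy data to Bartnik data is a submersion. This map is smooth, because $H^{3/2}(\Sigma)$ is an algebra that acts on $H^{1/2}(\Sigma)$. The induced metric is a block of $g|_\Sigma$, and so can be varied freely. With $g|_\Sigma$ fixed, \eqref{meancurv} shows that $H$ is an affine function of $\partial_1A^{11}$ with invertible coefficient, and $(\tr_\Sigma K,\omega)$ is an invertible linear function of the components $\pi^{i1}$. The derivative is thus triangular with surjective diagonal blocks, which proves (ii). The statements about submanifolds follow from the implicit function theorem.

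The construction of the generalised Killing field in Theorem \ref{thmcrit} used criticality only in the directions $v-GLv$, with $v\in C_c^\infty(M\setminus\Sigma)$. These directions have zero Cauchy data, so they are tangent to both submanifolds. This proves the last statement.
\end{proof}

\end{document}
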